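\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cork}{corank}
\newcommand{\id}{\mathrm{id}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bh}{\mathbf{h}}

\title[Flat linear degenerations of Schubert varieties]{Flat linear degenerations of Schubert varieties:\\ rank conditions and a Borel--Weil theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Iezzi's conjecture that a linear degeneration of a smooth Schubert variety of type ${\tt A}$ is flat if and only if it has the dimension of the Schubert variety. We then determine the flat locus, and the locus of irreducible flat fibers, by explicit rank inequalities. In any characteristic the flat fibers are reduced local complete intersections, and the irreducible ones are normal. In characteristic zero they all satisfy a Borel--Weil theorem.
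\end{abstract}
\maketitle

\section*{Introduction}
Linear degenerations of the flag variety were defined by Cerulli Irelli, Fang, Feigin, Fourier and Reineke in \cite{CFFFR1}. One replaces the inclusions $V_j\subseteq V_{j+1}$ in a flag by the conditions $f_j(V_j)\subseteq V_{j+1}$, where the $f_j$ are arbitrary linear maps. Feigin's degenerate flag variety \cite{F} is a member of this family. The flat locus and the locus of irreducible flat fibers are given by rank inequalities, the flat fibers are reduced local complete intersections, and the irreducible ones are normal (cf.\ \cite{CFFFR1}, and \cite{CFFFR2} for partial flags). A Borel--Weil theorem was proved for Feigin's variety in \cite{FF}, and over the so-called PBW locus in \cite{CFFFR1}.

Iezzi realized every smooth Schubert variety $X_w$ as a quiver Grassmannian for a commutative grid \cite{I1}, and used this to define its linear degenerations \cite{I2}. She asked for the flat locus of the new family and, after counting equations in examples, conjectured that it consists of the points whose fiber has dimension $\dim X_w$ \cite[Conjecture 6.4]{I2}. In this article we prove the conjecture, compute the flat locus, and extend the results recalled above to all smooth Schubert varieties.

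Let us fix the notation needed to state the results. We work over an algebraically closed field $\Bbbk$. Let $F_0\subset F_1\subset\dots\subset F_{n+1}=\Bbbk^{n+1}$ be the standard flag, let $B\subset GL_{n+1}$ be its stabilizer, and let $R$ be the affine space of tuples $f=(f_1,\dots,f_{n-1})$ of upper triangular matrices of size $n+1$. For $a<b$ we write $f_{ab}=f_{b-1}\circ\dots\circ f_a$.

Call an array of integers $\be=(e_{ij})$, $1\le i\le n+1$, $1\le j\le n$, \emph{admissible} if it is weakly increasing in both indices and $0\le e_{ij}\le i$. We set $e_{0j}=0$. For $f\in R$ let $X^f_\be$ be the projective scheme of collections of subspaces $N=(N_{ij})$ such that
$$
N_{ij}\subseteq F_i,\qquad \dim N_{ij}=e_{ij},\qquad N_{ij}\subseteq N_{i+1,j},\qquad f_j(N_{ij})\subseteq N_{i,j+1}.
$$
These schemes are the fibers of a projective morphism $\pi:Y\to R$, the universal quiver Grassmannian. Its \emph{flat locus} is the set of $f$ such that $\pi$ is flat at every point of $X^f_\be$.

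For $w\in S_{n+1}$ put $[p]=\{1,\dots,p\}$ and
\begin{equation}\label{ew}
\begin{gathered}
\alpha_j=\max\{p\ge0\mid [p]\subseteq w([j])\},\qquad \beta_i=\max\{q\ge 0\mid w([q])\subseteq [i]\},\\
e^w_{ij}=\max\{\min(i,\alpha_j),\min(j,\beta_i)\},\qquad h_{ij}=e^w_{ij}-e^w_{i-1,j}.
\end{gathered}
\end{equation}
If the Schubert variety $X_w$ is smooth, then it is isomorphic to $X^{\id}_{\be^w}$, and the schemes $X_w^f:=X^f_{\be^w}$ are its \emph{linear degenerations}. For $\varepsilon\in\{0,1\}$ consider the system of inequalities
\begin{equation}\tag{$I_\varepsilon$}
\cork\big(f_{ab}:F_i/F_{\alpha_b}\to F_i/F_{\alpha_b}\big)\ \le\ \max\Big\{0,\ h_{ib}-\min_{a\le j<b}h_{ij}+\varepsilon\Big\},
\end{equation}
indexed by all $i$ and all $1\le a<b\le n$ such that $\alpha_b<i$ and $h_{ia},\dots,h_{i,b-1}>0$.

\begin{theorem*}
Let $X_w$ be a smooth Schubert variety and let $f\in R$.
\begin{itemize}
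\item[{\it i)}] The point $f$ lies in the flat locus if and only if $\dim X^f_w=\dim X_w$.
\item[{\it ii)}] This happens if and only if $f$ satisfies $(I_1)$. In this case $X_w^f$ is a reduced local complete intersection.
\item[{\it iii)}] The fiber $X^f_w$ is irreducible of dimension $\dim X_w$ if and only if $f$ satisfies $(I_0)$. In this case it is normal.
\end{itemize}
\end{theorem*}

Part {\it i)} is Iezzi's conjecture. Its proof is short and works for every admissible $\be$, in particular for the arrays which yield Bott--Samelson resolutions in \cite{I1}. Parts {\it ii)} and {\it iii)} depend on the special form of $\be^w$. For the longest permutation they give back the rank conditions of \cite{CFFFR1}, see Example~\ref{examples}.

For a dominant weight $\lambda=\sum m_j\omega_j$ of $SL_{n+1}$ let $\mathcal L_\lambda$ be the line bundle on $Y$ with fibers $\bigotimes_j\det(F_{n+1}/N_{n+1,j})^{\otimes m_j}$, and let $V(\lambda)_w=H^0(X_w,\mathcal L_\lambda)^*$ be the Demazure module. Combining the proof of the theorem with Bott's theorem, we obtain:

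\begin{corollary*}
Assume $\operatorname{char}\Bbbk=0$. For every $f$ in the flat locus and every dominant $\lambda$,
$$
H^k(X^f_w,\mathcal L_\lambda)=0\quad\text{for } k>0,\qquad \dim H^0(X^f_w,\mathcal L_\lambda)=\dim V(\lambda)_w .
$$
\end{corollary*}

The proofs do not use any classification of representations of the grid. We build $X^f_\be$ one row at a time, so that each step is a family of quiver Grassmannians for the equioriented quiver of type ${\tt A}_n$. To study a single row we use the stratification by isomorphism types and the tangent space method of \cite{CFR,CFFFR1}. The new features are that the dimension vectors which occur need not be monotone, and that the representation varies with the preceding rows.

\section{A tower of quiver Grassmannians}\label{tower}

\subsection{\,}
All schemes are of finite type over $\Bbbk$, and points are closed points. We say that a morphism $Z\to S$ has \emph{virtual dimension} $d$ if $Z$ is locally isomorphic over $S$ to the zero scheme of $c$ functions on an open subset of $S\times\mathbb A^{d+c}$, for some $c$.

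\begin{lem}\label{virtual}
Virtual dimensions add under composition. If $Z\to S$ has virtual dimension $d$, then every irreducible component of every fiber has dimension at least $d$. If a fiber has dimension $d$, then it is a local complete intersection, the morphism is flat along it, and the $c$ functions form a regular sequence at its points.
\end{lem}
\begin{proof}
The first claim follows by lifting the equations locally, and the second is Krull's theorem. If a fiber has dimension $d$, then the $c$ functions restrict to a regular sequence on $\mathbb A^{d+c}$ at each of its points. Now apply \cite[Corollary to Theorem 22.5]{M}.
\end{proof}

\subsection{\,}\label{onerow}
Let $M=(M_1\to\dots\to M_n)$ be a sequence of finite dimensional vector spaces and linear maps, let $\bh=(h_1,\dots,h_n)$ be nonnegative integers, and set $q_j=\dim M_j-h_j$. We always assume that
$$
q_1\ge q_2\ge\dots\ge q_n\ge q_{n+1}:=0 .
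$$
The quiver Grassmannian $G=\Gr_\bh(M)$ parametrizes the subrepresentations $N\subseteq M$ of dimension vector $\bh$. Let $\mathcal S_j$ and $\mathcal Q_j$ be the tautological subbundle and quotient bundle on $\Gr(h_j,M_j)$. Then $G$ is the zero scheme in $\prod_j\Gr(h_j,M_j)$ of a section of
\begin{equation}\label{bundle}
\bigoplus_{j<n}\mathcal S_j^*\otimes\mathcal Q_{j+1}.
\end{equation}
Hence $G$ has virtual dimension
$$
d=\sum_{j=1}^n h_j(q_j-q_{j+1}).
$$
The same holds in families, that is, when the $M_j$ are vector bundles on a base scheme.

It is convenient to dualize. Set $W_j=M_j^*$, and for $a\le b$ let $g_{ab}:W_b\to W_a$ be the transpose of $M_a\to M_b$. Put
$$
K_{ab}=\ker g_{ab}\subseteq W_b,\qquad c_{ab}=\dim K_{ab}=\dim\operatorname{coker}(M_a\to M_b).
$$
Via $U_j=N_j^\perp$, the scheme $G$ parametrizes the subrepresentations $U\subseteq W$ such that $U_j$ has dimension $q_j$ and codimension $h_j$.

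Let $G_{\ge j}$ be the scheme of the truncated sequences $(U_j,\dots,U_n)$. It has virtual dimension $d_{\ge j}=\sum_{k\ge j}h_k(q_k-q_{k+1})$. We let $G_{\ge n+1}$ be a point and set $U_{n+1}=W_{n+1}=0$. The fibers of $G_{\ge j}\to G_{\ge j+1}$ are nonempty Grassmannians, of dimension
\begin{equation}\label{step}
h_j\big(q_j-\dim g_{j,j+1}U_{j+1}\big)\ \ge\ h_j(q_j-q_{j+1}).
\end{equation}
In particular $G$ is nonempty. If all maps in $M$ are surjective, then $G$ is an iterated Grassmann bundle of dimension $d$, and again this holds in families.

\subsection{\,}\label{rows}
Let $\be$ be admissible. Denote by $Y_{\le i}\to R$ the family defined by the first $i$ rows of $\be$, and by $X^f_{\le i}$ its fibers. Forgetting the last row gives morphisms
$$
Y=Y_{\le n+1}\xrightarrow{\,p_{n+1}\,}Y_{\le n}\longrightarrow\dots\xrightarrow{\ p_1\ }Y_{\le0}=R.
$$
The morphism $p_i$ is the family of the quiver Grassmannians $\Gr_\bh(M)$ with
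\begin{equation}\label{rowdata}
M_j=F_i/N_{i-1,j},\qquad h_j=e_{ij}-e_{i-1,j},\qquad q_j=i-e_{ij},
\end{equation}
where the maps are induced by the $f_j$. By Section~\ref{onerow} it is surjective, of virtual dimension $d_i=\sum_jh_j(q_j-q_{j+1})$. Consequently
\begin{equation}\label{growth}
\dim X^f_{\le i}\ \ge\ \dim X^f_{\le i-1}+d_i .
\end{equation}

For $f=\id$ all maps in \eqref{rowdata} are surjective, so $X^{\id}_\be$ is smooth and irreducible (cf.\ \cite{I1}), of dimension $\sum_id_i$. If all $f_j$ are invertible, then applying $f_{1j}\in B$ to the $j$-th column (with $f_{11}=\id$) identifies $X^{\id}_\be$ with $X^f_\be$. Thus $\pi$ is a trivial family over the dense open subset $B^{n-1}\subset R$.

\begin{thm}\label{conj}
Let $\be$ be admissible. A point $f\in R$ lies in the flat locus of $\pi$ if and only if $\dim X^f_\be=\dim X^{\id}_\be$. In this case $X^f_\be$ is an equidimensional local complete intersection.
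\end{thm}
\begin{proof}
By Lemma~\ref{virtual}, $\pi$ has virtual dimension $\sum_id_i=\dim X^{\id}_\be$. The same lemma gives the ``if'' part and the last assertion.

Conversely, suppose that $\pi$ is flat along $X^f_\be$. Flatness is an open condition and $\pi$ is proper, so $\pi$ is flat over an open neighborhood of $f$. The fiber dimension is constant on this neighborhood, which meets $B^{n-1}$.
\end{proof}

\begin{rem}\rm
The theorem remains true if $Y$ is given its reduced structure. The proof of the converse is unchanged. Moreover, $Y$ is already reduced over the flat locus, because there it is flat over an integral base with reduced generic fiber.
\end{rem}

\section{The case of a single row}\label{single}

\subsection{\,}\label{reduction}
We keep the notation of Section~\ref{onerow}.

\begin{defn}
A pair $1\le a<b\le n$ is \emph{active} if $q_b>0$ and $h_a,\dots,h_{b-1}>0$. For an active pair and $\varepsilon\in\{0,1\}$ we set
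$$
\theta^\varepsilon_{ab}=\max\{0,\ h_b-\min(h_a,\dots,h_{b-1})+\varepsilon\}.
$$
\end{defn}

The vertices with $q_j=0$ form a final segment, and deleting them changes neither $G$ nor $d$. If $h_j=0$ and $j<n$, then $G$ is the product of the quiver Grassmannians attached to the vertices $1,\dots,j$ and $j+1,\dots,n$. The virtual dimensions of the factors add up to $d$, and every active pair belongs to one factor. In the proofs of this section we may therefore assume that
\begin{equation}\label{allactive}
q_n>0\quad\text{and}\quad h_1,\dots,h_{n-1}>0 ,
\end{equation}
so that all pairs are active.

\subsection{\,}
We start with sufficient conditions. We shall use Rado's theorem in the following form (cf.\ \cite[\S11.2]{O}): if $(L_\sigma)_{\sigma\in\Sigma}$ is a finite family of subspaces of a finite dimensional vector space, then general vectors $x_\sigma\in L_\sigma$ span a subspace of dimension
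$$
\min_{S\subseteq\Sigma}\Big(\dim\sum_{\sigma\in S}L_\sigma+|\Sigma\setminus S|\Big).
$$

\begin{prop}\label{suff}
Let $\varepsilon\in\{0,1\}$ and suppose that $c_{ab}\le\theta^\varepsilon_{ab}$ for all active pairs. Then $G$ is a local complete intersection of pure dimension $d$, and its singular locus has codimension at least $2-\varepsilon$. If $\varepsilon=0$, then $G$ is irreducible.
\end{prop}
\begin{proof}
Assume \eqref{allactive}. We first show that for $1\le a<b$,
\begin{equation}\label{jump}
K_{ab}\ne K_{a+1,b}\quad\Longrightarrow\quad h_j\ge h_a\ \text{ for } a<j\le b,\ \text{ and }\ c_{ab}\le h_b-h_a+\varepsilon .
\end{equation}
Let $v\in K_{ab}\setminus K_{a+1,b}$. For $a<j\le b$ the vector $g_{jb}v$ is a nonzero element of $K_{aj}$, so $c_{aj}>0$. If $j$ were the least index in this range with $h_j<h_a$, then $\theta^\varepsilon_{aj}=0$, a contradiction. Hence $\min(h_a,\dots,h_{b-1})=h_a$, and the last inequality follows from $0<c_{ab}\le\theta^\varepsilon_{ab}$.

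\smallskip\noindent{\it The strata.}
Set $W_0=0$, $K_{0b}=W_b$ and $h_0=0$. Every $U\in G$ is a direct sum of interval representations. We denote by $(a,b]$, $0\le a<b\le n$, the one supported on the vertices $a+1,\dots,b$. We call it \emph{long} if $a=0$ and \emph{short} otherwise. A morphism from $(a,b]$ to a representation is the same as a vector at the vertex $b$ whose image at the vertex $a$ is zero.

Let $m_{ab}$ be the multiplicity of $(a,b]$ in $U$ and put
\begin{equation}\label{u}
u_{ab}=\dim(U_b\cap K_{ab})=\sum_{a\le a'<b\le b'}m_{a'b'} .
\end{equation}
The stratum $G_U$ of subrepresentations isomorphic to $U$ is the image of the open set of injective maps in $\Hom(U,W)=\bigoplus K_{ab}^{\,m_{ab}}$, and the fibers are free $\Aut(U)$-orbits. So $G_U$ is irreducible of dimension $\sum m_{ab}(\dim K_{ab}-u_{ab})$, where a long summand $(0,b]$ contributes $h_b$.

The integer $q_j-q_{j+1}$ is the number of summands $(a,b]$ with $b=j$ minus the number of those with $a=j$. Therefore $d=\sum m_{ab}(h_b-h_a)$. Since \eqref{jump} applies to every short summand, we get
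\begin{equation}\label{codim}
d-\dim G_U=\sum_{a\ge1}m_{ab}\,(u_{ab}+h_b-h_a-c_{ab})\ \ge\ \sum_{a\ge1}m_{ab}\,(u_{ab}-\varepsilon)\ \ge\ 0 .
\end{equation}
There are finitely many strata, so by Lemma~\ref{virtual} the scheme $G$ is a local complete intersection of pure dimension $d$. If $\varepsilon=0$, then a stratum of dimension $d$ has no short summand. This determines all the $m_{ab}$, so $G$ is irreducible.

\smallskip\noindent{\it The tangent spaces.}
It remains to show that $G$ is smooth at a general point of each stratum of codimension at most $1-\varepsilon$. By \eqref{codim}, such a stratum has the following two properties:
\begin{itemize}
\item[-] every short summand $(a,b]$ has $u_{ab}=1$;
\item[-] if there is more than one short summand, then each of them has $c_{ab}=h_b-h_a+1$.
\end{itemize}
The tangent space to $G$ at $U$ is
$$
\Hom(U,W/U)=\bigoplus\ker(W_b/U_b\to W_a/U_a)^{m_{ab}}.
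$$
It has dimension $d$ as soon as
\begin{equation}\label{span}
g_{ab}W_b+U_a=W_a
\end{equation}
for every short summand $(a,b]$. We fix a short summand and prove \eqref{span} for a general embedding $U\to W$.

Let $\Sigma$ be the set of the summands $(a',b']$, counted with multiplicity, such that $a'<a\le b'<b$. A short member of $\Sigma$ has $b'=a$, since otherwise both it and $(a,b]$ would contribute to $u_{a'b'}$ in \eqref{u}. Two short members $(a',a]$ and $(a'',a]$ with $a'\le a''$ would give $u_{a'a}\ge2$. Hence $\Sigma$ has at most one short member. If it exists, we call it $\sigma_0=(a_0,a]$.

Under a general embedding, the members $\sigma$ of $\Sigma$ contribute to $U_a$ general vectors of the following spaces:
$$
L_\sigma=g_{ab'}W_{b'}\quad\text{if }\sigma=(0,b'],\qquad\qquad L_{\sigma_0}=K_{a_0a}.
$$
By Rado's theorem, applied in $W_a/g_{ab}W_b$, it suffices to prove that for all $S\subseteq\Sigma$,
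\begin{equation}\label{rado}
\dim\Big(g_{ab}W_b+\sum_{\sigma\in S}L_\sigma\Big)+|\Sigma\setminus S|\ \ge\ q_a+h_a .
\end{equation}

Let $j$ be the least $b'$ such that $S$ contains a long summand $(0,b']$, and let $j=b$ if there is none. The space in \eqref{rado} contains $g_{aj}W_j$, so we may assume $j>a$. The number of summands $(a',b']$ with $a'<a\le b'<j$ is $q_a-\dim g_{aj}U_j$. This is at least $q_a-q_j+1$, because $(a,b]$ provides a nonzero vector of $U_j$ killed by $g_{aj}$. All these summands belong to $\Sigma$, and the only one which can belong to $S$ is $\sigma_0$.

Suppose that $S$ has no short member. By \eqref{jump} we have $\theta^1_{aj}=h_j-h_a+1$, so the left hand side of \eqref{rado} is at least
$$
(q_j+h_j-c_{aj})+(q_a-q_j+1)\ \ge\ q_a+h_a .
$$

Suppose finally that $\sigma_0\in S$. Then $c_{a_0a}=h_a-h_{a_0}+1$. Applying \eqref{jump} to both short summands, we get $\theta^1_{a_0j}=h_j-h_{a_0}+1$. The space $g_{aj}W_j+K_{a_0a}$ has dimension $c_{a_0a}+\dim g_{a_0j}W_j$, so the left hand side of \eqref{rado} is at least
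$$
c_{a_0a}+(q_j+h_j-c_{a_0j})+(q_a-q_j)\ \ge\ q_a+h_a .
$$
This proves \eqref{rado} and the proposition.
\end{proof}

\subsection{\,}
For the converse, let $D_{ab}\subseteq G$ be the closed set where $M_a\to M_b/N_b$ is not surjective. In dual terms it is given by $U_b\cap K_{ab}\ne0$.

\begin{prop}\label{nec}
Suppose that $\dim G=d$. Let $(a,b)$ be an active pair such that
\begin{equation}\label{P}
q_b>q_{b+1},\qquad\text{or}\qquad (h_j,q_j)=(h_b,q_b)\ \text{ for all } j\ge b\text{ with } q_j>0 .
\end{equation}
Then $D_{ab}\ne G$. If $c_{ab}>\theta^\varepsilon_{ab}$, then $\dim D_{ab}\ge d+\varepsilon$. In particular $c_{ab}\le\theta^1_{ab}$.
\end{prop}
\begin{proof}
Each factor in Section~\ref{reduction} has dimension at least its virtual dimension, and hence exactly that dimension. So we may assume \eqref{allactive}.

If $q_b=q_{b+1}$, we forget the vertices beyond $b$. By \eqref{P} this does not change $d$. The forgetful map is surjective, since $h_j$ is constant for $j\ge b$, and $D_{ab}$ is the preimage of the corresponding set. Thus we may also assume $q_b>q_{b+1}$.

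Take a point of $G_{\ge j}$ such that $U_j$ contains a vector of $K_{kj}\setminus K_{k+1,j}$, where $1\le k<j$. In every extension of this point the map $g_{k,k+1}$ has a nonzero kernel on $U_{k+1}$. By \eqref{step}, the fiber of $G\to G_{\ge j}$ over the point has dimension at least
\begin{equation}\label{extra}
d-d_{\ge j}+h_k .
\end{equation}
We have $h_k>0$, $\dim G_{\ge j}\ge d_{\ge j}$ and $\dim G=d$. Therefore the open set
$$
O_j=\{U_j\cap K_{aj}=0\}\subseteq G_{\ge j}
$$
is nonempty for every $j>a$. For $j=b$ this gives $D_{ab}\ne G$ and $c_{ab}\le h_b$.

Now let $c_{ab}>\theta^\varepsilon_{ab}$. Increasing $a$ enlarges neither $D_{ab}$ nor $\theta^\varepsilon_{ab}$, so we may take $a<b$ maximal with this property. Then
$$
K_{ab}\ne K_{a+1,b}\qquad\text{and}\qquad c_{ab}\ge h_b-h_a+\varepsilon+1 .
$$
By Lemma~\ref{virtual} we have $\dim O_{b+1}\ge d_{\ge b+1}$. Over a point of $O_{b+1}$, the space $U_b$ varies in the Grassmannian of subspaces of dimension $q_b-q_{b+1}\ge1$ and codimension $h_b$ in $W_b/g_{b,b+1}U_{b+1}$, and $K_{ab}$ embeds in this quotient.

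The $U_b$ which meet $K_{ab}$ form a special Schubert variety of codimension $h_b-c_{ab}+1$. Its general member meets $K_{ab}$ in a line not contained in $K_{a+1,b}$. For these members \eqref{extra} applies with $j=b$ and $k=a$. Hence
\[
\dim D_{ab}\ \ge\ d-(h_b-c_{ab}+1)+h_a\ \ge\ d+\varepsilon .\qedhere
\]
\end{proof}

\section{A special dimension vector}\label{special}

From now on $X_w$ is smooth and $\be=\be^w$. Smoothness means that $w$ avoids the patterns $3412$ and $4231$ \cite{LS}. By \cite{GR}, $X_w$ is then defined by inclusions: it is the set of complete flags $V_\bullet$ such that
\begin{equation}\label{incl}
V_{\beta_i}\subseteq F_i\quad\text{and}\quad F_{\alpha_j}\subseteq V_j\qquad\text{for all } i,j .
\end{equation}
The array $\be^w$ of \cite[\S6]{I1} is described through the ranks $r_{ij}=|w([j])\cap[i]|$. Its entry $e^w_{ij}$ is the largest $r_{i'j'}$ with $i'\le i$, $j'\le j$ and $r_{i'j'}=\min(i',j')$, and is zero if there is none. This agrees with \eqref{ew}, since $r_{ij}=i$ means $i\le\alpha_j$, and $r_{ij}=j$ means $j\le\beta_i$.

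\begin{lem}\label{noncrossing}
If $\beta_{i-1}<\beta_i\le j\le n$ and $\alpha_j<i$, then $\alpha_j=\alpha_{\beta_i}$.
\end{lem}
\begin{proof}
We have $w(\beta_{i-1}+1)=i$ and $w(\beta_i+1)>i$. Suppose that $\alpha_k>\alpha_{k-1}$ for some $k$ with $\beta_i<k\le j$. Then $w(k)=\alpha_{k-1}+1\le\alpha_k<i$, so $k>\beta_i+1$. The value $\alpha_k+1\le i$ occurs after position $k$, and hence is not $i$. Thus $i,\ w(\beta_i+1),\ w(k),\ \alpha_k+1$ form a pattern $3412$, a contradiction.
\end{proof}

We need the explicit form of the isomorphism in \cite[Theorem 6.4]{I1}.

\begin{lem}\label{iso}
The projection to the last row, $V_j=N_{n+1,j}$, is an isomorphism $X^{\id}_w\to X_w$. Its inverse is given by $N_{ij}=F_{\min(i,\alpha_j)}+V_{\min(j,\beta_i)}$.
\end{lem}
\begin{proof}
Let $p=\min(i,\alpha_j)$ and $q=\min(j,\beta_i)$. For $N\in X^{\id}_w$ a comparison of dimensions gives $N_{pj}=F_p$ and $N_{iq}=V_q$. So the last row satisfies \eqref{incl}, and $N_{ij}=F_p+V_q$.

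It remains to see that for $V_\bullet\in X_w$ one of the spaces $F_p$, $V_q$ contains the other. This is clear if $p=i$, $q=j$ or $q=0$. Otherwise $p=\alpha_j$ and $0<q=\beta_i<j$. Let $i'$ be minimal with $\beta_{i'}=q$. If $\alpha_j\ge i'$, then $V_q\subseteq F_{i'}\subseteq F_p$. If $\alpha_j<i'$, then $p=\alpha_q$ by Lemma~\ref{noncrossing}, so $F_p\subseteq V_q$.
\end{proof}

Next we describe the data \eqref{rowdata} attached to a row.

\begin{lem}\label{rowlemma}
Fix $i$ and write $h_j=h_{ij}$ and $q_j=i-e_{ij}$.
\begin{itemize}
\item[{\it i)}] We have $q_j>0$ if and only if $\alpha_j<i$. In this case $F_{\alpha_j}\subseteq N_{i-1,j}$ on $Y_{\le i-1}$.
\item[{\it ii)}] If $q_j>0$ and $h_j>0$, then $\beta_{i-1}<\min(j,\beta_i)$.
\item[{\it iii)}] Every active pair satisfies \eqref{P}.
\item[{\it iv)}] If $q_j>0$ and $h_{j-1}>h_j$, then $N_{i-1,j}=F_{\alpha_j}$ on $Y_{\le i-1}$.
\end{itemize}
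\end{lem}
\begin{proof}
If $\min(j,\beta_i)=i$, then $w([i])=[i]$ and $j\ge i$, so $\alpha_j\ge i$. Hence $e_{ij}=i$ if and only if $\alpha_j\ge i$. Together with $e_{\alpha_j,j}=\alpha_j$ this gives {\it i)}. For $\alpha_j<i$ we have
\begin{equation}\label{tworows}
e_{ij}=\max\{\alpha_j,\min(j,\beta_i)\},\qquad e_{i-1,j}=\max\{\alpha_j,\min(j,\beta_{i-1})\},
\end{equation}
which gives {\it ii)}.

Let $(a,b)$ be active. Then $\beta_{i-1}<\beta_i$ by {\it ii)}. For $j\le\beta_i$ we have $q_j=i-j$, so $q_b>q_{b+1}$ if $b<\beta_i$. If $b\ge\beta_i$, then the second alternative in \eqref{P} holds by Lemma~\ref{noncrossing} and \eqref{tworows}. This proves {\it iii)}.

In the situation of {\it iv)} we have $e_{i-1,j}>e_{i-1,j-1}$, and $j-1>\beta_{i-1}$ by {\it ii)}. So $\max(\alpha_j,\beta_{i-1})>\max(\alpha_{j-1},\beta_{i-1})$, and hence $e_{i-1,j}=\alpha_j$.
\end{proof}

\section{The general case}\label{general}

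\subsection{\,}
We can now determine the two loci.

\begin{thm}\label{main}
Let $X_w$ be smooth and let $f\in R$.
\begin{itemize}
\item[{\it i)}] We have $\dim X^f_w=\dim X_w$ if and only if $f$ satisfies $(I_1)$. In this case $X^f_w$ is a reduced local complete intersection, and all fibers of $p_i:X^f_{\le i}\to X^f_{\le i-1}$ have dimension $d_i$.
\item[{\it ii)}] The scheme $X^f_w$ is irreducible of dimension $\dim X_w$ if and only if $f$ satisfies $(I_0)$. In this case it is normal.
\end{itemize}
\end{thm}

The proof is given in Section~\ref{proof}. We first look at some examples.

\begin{example}\label{examples}\rm
For the longest permutation only the row $i=n+1$ contributes, with $\alpha_j=0$ and $h_{n+1,j}=j$. Then $(I_\varepsilon)$ reads $\operatorname{rank}f_{ab}\ge n+1-\varepsilon-b+a$, as in \cite{CFFFR1}.

The variety $X_{3421}$ is defined by $V_1\subseteq F_3$. The third and fourth rows of $(h_{ij})$ are $(1,1,1)$ and $(0,1,2)$. The flat locus is given by $\operatorname{rank}(f_2f_1|_{F_3})\ge2$, and a flat fiber is irreducible if and only if this rank is $3$.

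The variety $X_{4312}$ is defined by $F_1\subseteq V_3$. Only the last row $(1,2,2)$ contributes. The flat locus is given by
$$
\cork f_1\le2,\qquad \cork(f_2|_{F_4/F_1})\le1,\qquad \cork(f_2f_1|_{F_4/F_1})\le2 .
$$
\end{example}

\subsection{\,}
The plan is to apply Section~\ref{single} to the fibers of the $p_i$. By Lemma~\ref{rowlemma}\,{\it i)}, the inequalities $(I_\varepsilon)$ for a given $i$ are indexed by the active pairs of the $i$-th row. They read $c^i_{ab}\le\theta^\varepsilon_{ab}$, where
$$
c^i_{ab}=\dim F_i/(f_{ab}F_i+F_{\alpha_b}).
$$
On the other hand, the fiber of $p_i$ over $N\in X^f_{\le i-1}$ is governed by the numbers
$$
c_{ab}(N)=\dim F_i/(f_{ab}F_i+N_{i-1,b}).
$$
The following lemma compares the two.

\begin{lem}\label{compare}
Let $(a,b)$ be an active pair of the $i$-th row. Then $c_{ab}(N)\le c^i_{ab}$ for all $N\in X^f_{\le i-1}$. If $f$ satisfies the inequalities $(I_1)$ of the rows $1,\dots,i-1$, then equality holds on a nonempty open subset of $X^f_{\le i-1}$.
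\end{lem}
\begin{proof}
Set $\alpha=\alpha_b$ and $\beta=\beta_{i-1}$. The inequality holds because $F_\alpha\subseteq N_{i-1,b}$. By Lemma~\ref{rowlemma}\,{\it ii)} we have $\beta<a$. If $\alpha\ge\beta$, then $N_{i-1,b}=F_\alpha$ by \eqref{tworows}, and equality always holds.

Assume $\alpha<\beta$, and let $i'<i$ be minimal with $\beta_{i'}=\beta$. Then $\alpha<\beta\le i'$, so Lemma~\ref{noncrossing} gives $\alpha_j=\alpha$ for $\beta\le j\le b$. For $a\le j\le b$ it follows that
$$
F_\alpha\subseteq N_{i',j}=N_{i-1,j}\subseteq F_{i'},\qquad \dim N_{i',j}=\beta,\qquad h_{i'j}=\beta-\max(\alpha,\beta_{i'-1})>0 .
$$
Hence $(a,b)$ is active in the row $i'$, and $(I_1)$ says that the kernel of $f_{ab}$ on $F_{i'}/F_\alpha$ has dimension at most one.

Consider the open subset of $X^f_{\le i-1}$ where $f_{ab}$ is injective on $N_{i',a}/F_\alpha$. There $N_{i-1,b}=f_{ab}N_{i',a}+F_\alpha$, so $c_{ab}(N)=c^i_{ab}$. To see that this set is nonempty, it suffices to find, for any given $v\notin F_\alpha$, a point $N\in X^f_w$ with $v\notin N_{i',a}$.

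Let $\Omega$ be the set of the spaces $V_\beta$ with $V_\bullet\in X_w$. The intersection of its members is $B$-stable, so it equals some $F_p$. Since $\Omega$ contains the coordinate subspace indexed by $w([\beta])$, we have $p\le\alpha_\beta=\alpha$. Thus we can choose $L\in\Omega$ with $v\notin L$.

The set of $f'\in R$ such that $X^{f'}_w$ has a point with $N_{i',a}=L$ is closed, because $\pi$ is proper. By Lemma~\ref{iso}, on $X^{\id}_w$ the space $N_{i',a}=V_\beta$ takes all values in $\Omega$. As $\Omega$ is $B$-stable, the trivialization in Section~\ref{rows} shows that our closed set contains $B^{n-1}$. It is therefore all of $R$, and in particular it contains $f$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{proof}
Suppose that $f$ satisfies $(I_\varepsilon)$. By Lemma~\ref{compare}, Proposition~\ref{suff} applies to every fiber of $p_i:X^f_{\le i}\to X^f_{\le i-1}$. These fibers have pure dimension $d_i$. So by Lemma~\ref{virtual} the map $p_i$ is flat, and $X^f_{\le i}$ is a local complete intersection of pure dimension $d_1+\dots+d_i$.

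A point of $X^f_{\le i}$ is smooth if it is a smooth point of its fiber and lies over a smooth point. By induction on $i$, the singular locus of $X^f_{\le i}$ has codimension at least $2-\varepsilon$. Since $X^f_w$ is Cohen--Macaulay, Serre's criteria show that it is reduced, and that it is normal if $\varepsilon=0$. For $\varepsilon=0$ each $p_i$ is open and surjective with irreducible fibers, so $X^f_w$ is irreducible.

Conversely, suppose that $\dim X^f_w=\dim X_w=\sum_id_i$. By \eqref{growth} we have $\dim X^f_{\le i}=d_1+\dots+d_i$ for all $i$. Assume that $(I_1)$ fails, and let $i$ be the first row containing an active pair with $c^i_{ab}>\theta^1_{ab}$. Let $O\subseteq X^f_{\le i-1}$ be the open set of Lemma~\ref{compare}. By Lemma~\ref{virtual} it has dimension $d_1+\dots+d_{i-1}$. By Lemma~\ref{rowlemma}\,{\it iii)} and Proposition~\ref{nec}, every fiber of $p_i$ over $O$ has dimension greater than $d_i$. This is a contradiction, so $(I_1)$ holds.

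Suppose in addition that $X^f_w$ is irreducible. Then so are its images $X^f_{\le i}$. Assume that $c^i_{ab}>\theta^0_{ab}$ for some active pair of some row $i$, and take $O$ as before. The points of $X^f_{\le i}$ with $f_{ab}F_i+N_{ib}\ne F_i$ form a closed set $D$.

All fibers of $p_i$ have dimension $d_i$, since $(I_1)$ holds. By Proposition~\ref{nec}, the set $D$ meets each fiber over $O$ in a proper subset of dimension $d_i$. Thus $D$ is a proper closed subset of $X^f_{\le i}$ of full dimension, which is again a contradiction. So $(I_0)$ holds.\qed

\section{Line bundles and Demazure modules}

\subsection{\,}
In this section $\operatorname{char}\Bbbk=0$. We write $S_\mu$ for the Schur functor of a partition $\mu$, or more generally of a weakly decreasing sequence of integers, and $\mu'$ for the conjugate partition. Let $\mathcal Q_{ij}$ be the vector bundle with fibers $F_i/N_{ij}$. We call a sheaf \emph{acyclic} if it has no higher cohomology.

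\begin{thm}\label{vanishing}
Let $X_w$ be smooth and let $f$ lie in the flat locus. For every $i$ and all partitions $\eta^1,\dots,\eta^n$, the bundle $\bigotimes_jS_{\eta^j}\mathcal Q_{ij}$ on $X^f_{\le i}$ is acyclic.
\end{thm}

Before proving the theorem we deduce the corollary of the introduction.

\begin{cor}
For dominant $\lambda$, the bundle $\mathcal L_\lambda$ is acyclic on all flat fibers. The spaces $H^0(X^f_w,\mathcal L_\lambda)$ form a vector bundle on the flat locus, whose fiber at $f=\id$ is $V(\lambda)_w^*$. In particular all flat fibers are connected.
\end{cor}
\begin{proof}
Take $i=n+1$ and rectangular partitions in Theorem~\ref{vanishing}. Then use cohomology and base change, together with Lemma~\ref{iso}. Connectedness is the case $\lambda=0$.
\end{proof}

\subsection{\,}
We recall Bott's theorem \cite[Corollary 4.1.9]{W}. Let $\mathcal M$ be a vector bundle of rank $q+h$. On the Grassmann bundle $\Gr(h,\mathcal M)$ consider $S_\kappa\mathcal Q\otimes S_\mu\mathcal S$, and form the sequence
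\begin{equation}\label{bott}
(\kappa_1,\dots,\kappa_q,\mu_1,\dots,\mu_h)+\rho,\qquad \rho=(q-\tfrac12,\,q-\tfrac32,\,\dots,\,-h+\tfrac12).
\end{equation}
If two entries coincide, then all direct images vanish. Otherwise let $\gamma+\rho$ be the decreasing rearrangement of \eqref{bott}, and let $\ell$ be the number of pairs of entries which appear in increasing order. Then the only nonzero direct image is $S_\gamma\mathcal M$, in degree $\ell$.

For a partition $\mu$ set $\|\mu\|=\sum_l\max(0,\mu_l-l+\frac12)$. This counts the boxes above the diagonal with weight one and the diagonal boxes with weight one half. Hence
\begin{equation}\label{frob}
\|\mu\|+\|\mu'\|=|\mu| .
\end{equation}

\begin{lem}\label{bottlemma}
Let $\mu,\nu,\eta$ be partitions. The bundle $S_\mu\mathcal S\otimes S_\nu\mathcal Q^*\otimes S_\eta\mathcal Q$ has no direct images in degrees greater than $\|\mu\|+\|\nu\|$. Its direct images are sums of bundles $S_\gamma\mathcal M$. If $\nu_1\le h$ or $q=0$, then all the $\gamma$ which occur are partitions.
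\end{lem}
\begin{proof}
By the Littlewood--Richardson rule, every summand $S_\kappa\mathcal Q$ of $S_\nu\mathcal Q^*\otimes S_\eta\mathcal Q$ satisfies $\kappa_{q+1-k}\ge-\nu_k$ for all $k$. The last $h$ entries of \eqref{bott} are $x_l=\mu_l-l+\frac12$. The first $q$ entries are
$$
y_k=\kappa_{q+1-k}+k-\tfrac12\ \ge\ -(\nu_k-k+\tfrac12).
$$
We may assume that these half-integers are distinct. Then $\ell$ is the number of pairs $(k,l)$ with $y_k<x_l$.

Let $r$ be the number of positive $x_l$ and $s$ the number of negative $y_k$. If $x_l>0$, then at most $x_l-\frac12$ entries lie in the interval $(0,x_l)$. Sum over $l$ and discard the $\binom r2$ pairs formed by two of the $x$'s. This shows that at most $\|\mu\|-r^2/2$ pairs satisfy $0<y_k<x_l$. In the same way, at most $\|\nu\|-s^2/2$ pairs satisfy $y_k<x_l<0$. Finally, $rs$ pairs satisfy $y_k<0<x_l$. Therefore
$$
\ell\ \le\ \|\mu\|+\|\nu\|-\tfrac12(r-s)^2 .
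$$
If $\nu_1\le h$ or $q=0$, then all entries of \eqref{bott} are at least $-h+\frac12$, so $\gamma$ is a partition.
\end{proof}

\subsection{Proof of Theorem~\ref{vanishing}}
We use induction on $i$, starting from the point $X^f_{\le0}$. Let $\mathcal M_j$ be the bundle on $X^f_{\le i-1}$ with fibers $F_i/N_{i-1,j}$. It is an extension of the trivial line bundle by $\mathcal Q_{i-1,j}$. For partitions $\gamma^j$, the bundle $\bigotimes_jS_{\gamma^j}\mathcal M_j$ is therefore filtered by bundles to which the induction hypothesis applies, and so it is acyclic.

Let $Z$ be the fiber product over $X^f_{\le i-1}$ of the Grassmann bundles $\Gr(h_{ij},\mathcal M_j)$, and put $\mathcal E=\bigotimes_jS_{\eta^j}\mathcal Q_j$. The subscheme $X^f_{\le i}\subseteq Z$ is the zero scheme of a section of \eqref{bundle}. By Theorem~\ref{main}\,{\it i)} and Lemma~\ref{virtual} this section is regular, so its Koszul complex resolves the structure sheaf of $X^f_{\le i}$. By Cauchy's formula, the $p$-th term of the complex is
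$$
\mathcal K_p=\bigoplus_{|\mu^1|+\dots+|\mu^{n-1}|=p}\ \bigotimes_{j=1}^n\Big(S_{\mu^j}\mathcal S_j\otimes S_{(\mu^{j-1})'}\mathcal Q_j^*\Big),
$$
where $\mu^0=\mu^n=\emptyset$ and $\mu^j$ has at most $h_{ij}$ rows. It suffices to prove that $H^k(Z,\mathcal K_p\otimes\mathcal E)=0$ for $k>p$.

Apply Lemma~\ref{bottlemma} to each factor of $Z$. By the K\"unneth formula and \eqref{frob}, the direct images of $\mathcal K_p\otimes\mathcal E$ on $X^f_{\le i-1}$ vanish in degrees greater than
$$
\sum_j\big(\|\mu^j\|+\|(\mu^{j-1})'\|\big)=p ,
$$
and they are sums of bundles $\bigotimes_jS_{\gamma^j}\mathcal M_j$.

The first row of $(\mu^{j-1})'$ has length at most $h_{i,j-1}$. So $\gamma^j$ can fail to be a partition only if $h_{i,j-1}>h_{ij}$ and $\mathcal Q_j\ne0$. In that case $\mathcal M_j$ is a trivial bundle by Lemma~\ref{rowlemma}\,{\it iv)}, and so is $S_{\gamma^j}\mathcal M_j$. Hence all the direct images are acyclic, and the Leray spectral sequence gives the required vanishing.\qed

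\end{document}
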